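\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sfp}{\mathsf{p}}

\begin{document}

\title{Root-$n$ inference for mean efficiency\\ with many inputs and outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean efficiency of a population of firms is among the quantities most often reported in data envelopment analysis (DEA). With $p$ inputs and $q$ outputs, put $m=p+q-1$ under variable and $m=p+q-2$ under constant returns-to-scale. The existing central limit theorems for mean efficiency have the rate $\sqrt n$ only for $m\le3$, and otherwise give intervals of length $n^{-2/(m+2)}$. This paper shows that root-$n$ inference is possible in every dimension, for a frontier that is only twice differentiable, if the unknown density of inefficiency is smooth enough. Let this density have smoothness $s\ge1$ at the frontier. For $m<4s+2$ we construct an estimator that is asymptotically equivalent to the average of the true efficiency scores. The law of inefficiency may vary smoothly with the inputs and the output mix. When it does not vary, we reach $m<4s+3$ and prove that the minimax exponent is $\min\{1/2,\,3(s+1)/(m+2s+3)\}$. Thus no root-$n$ estimator exists for $m>4s+3$. We also give a test of constant returns-to-scale that detects alternatives closer than $n^{-1/2}$.
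\end{abstract}

\section{Introduction}

Let $\Psi$ be a convex set in $\mathbb R_+^{p+q}$ with directional edge
\[
\lambda(\bx,\by)=\sup\{\lambda>0:(\bx,\lambda\by)\in\Psi\},
\]
and let $(\bX_i,\bY_i)$, $1\le i\le n$, be a random sample from a density on $\Psi$. Neither the set nor the density is known. We study the estimation of
\begin{equation}\label{mu}
\mu=E\phi(U),\qquad U=\log\lambda(\bX,\bY),\qquad \phi(u)=\frac{e^{\gamma u}-1}{\gamma},
\end{equation}
where $\gamma$ is a given real number and $\phi(u)=u$ if $\gamma=0$. The values $\gamma=1,-1,0$ give the means of $\lambda$, $1/\lambda$ and $\log\lambda$, up to known affine maps.

In production economics $\bX_i$ and $\bY_i$ are the inputs and outputs of a firm, $\Psi$ is the technology, and $\lambda(\bX_i,\bY_i)$ is the efficiency score of the firm. The technology has constant returns-to-scale (CRS) if $\Psi$ is a cone. Without this restriction one speaks of variable returns-to-scale (VRS). Data envelopment analysis (DEA) estimates $\Psi$ by the conical or the convex hull of the data. Averages of the estimated scores are then used to describe industries, to compare groups of firms and to test hypotheses on $\Psi$. Put
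\[
m=p+q-1\ \text{ under VRS},\qquad m=p+q-2\ \text{ under CRS},\qquad \kappa=\frac2{m+2}.
\]
At a fixed point, DEA converges at the rate $n^{-\kappa}$. For VRS the rate is due to Kneip, Park and Simar (1998), and a limit law is given by Kneip, Simar and Wilson (2008). For CRS both are due to Park, Jeong and Simar (2010).

Averaging does not reduce the bias of the scores, which is of order $n^{-\kappa}$. Kneip, Simar and Wilson (2015) removed its leading term by a jackknife, assuming a three times differentiable frontier. They obtained a root-$n$ central limit theorem for $\kappa\ge2/5$, that is, for $m\le3$. For larger $m$ they average only $n^{2\kappa}$ of the scores, and the resulting interval has length of order $n^{-\kappa}$. This is no better than the accuracy for a single firm. Their theory underlies the tests of Kneip, Simar and Wilson (2016) and the results on aggregate efficiency of Simar and Zelenyuk (2018). Simar and Zelenyuk (2020), Nguyen, Simar and Zelenyuk (2022) and Simar, Zelenyuk and Zhao (2024) improve its finite-sample accuracy and keep its rates. Simar and Wilson (2026) review the area. To our knowledge it has remained open whether the loss in high dimensions comes from the method or from the problem.

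There is related work on boundary models. An integral of a boundary can be estimated faster than the boundary itself; see Korostelev and Tsybakov (1993), Gayraud (1997), Baldin and Rei\ss{} (2016) and Rei\ss{} and Selk (2017). The last two papers convert a count of extreme observations into a volume, using an intensity that is constant or is known at the boundary. Drees, Neumeyer and Selk (2019) estimate an unknown one-sided error law at the rate $\sqrt n$ when there is one covariate. Hall and Simar (2002) reduce the bias in estimating an endpoint that is blurred by a small noise.

We show that the answer depends on the smoothness $s$ of the density of $U$ at zero. If $m<4s+2$, and this density varies smoothly enough between firms, then $\mu$ can be estimated to first order as well as if $\Psi$ were known. This covers every dimension when the density is infinitely smooth, although the frontier need only have two derivatives. In the homogeneous model, where all firms share one law of inefficiency, we find the minimax exponent for all $m$ and all $s\ge1$. Under VRS the conclusion is that root-$n$ inference is
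\[
\text{possible if }\ p+q<4(s+1),\qquad\text{and impossible if }\ p+q>4(s+1).
\]
Under CRS the same holds with $p+q-1$ in place of $p+q$.

The method starts from a simple observation. An estimated log-score equals $U-D$, where $D$ is the error of the estimated frontier. Given the inputs and the output mix, its Laplace transform at $\omega$ is a product of two factors. For suitable large $\omega$, the factor coming from $U$ expands in negative powers of $\omega$, and the factor coming from $D$ expands in positive powers. The two can therefore be separated without knowing either.

\section{Rate of convergence}\label{sec2}

We first write the model as a regression with one-sided errors. Let $|\bx|$ be the sum of the coordinates of $\bx$, and let $\|\cdot\|$ be the Euclidean norm. Under VRS, let $\bW\in\mathbb R^m$ consist of $\log|\bX|$, the first $p-1$ coordinates of $\bX/|\bX|$ and the first $q-1$ coordinates of $\bY/|\bY|$. Under CRS, omit $\log|\bX|$. The edge $\lambda$ is homogeneous of degree $-1$ in $\by$, and under CRS it is homogeneous of degree $1$ in $\bx$. Hence in both cases
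\begin{equation}\label{reg}
Z\equiv\log(|\bY|/|\bX|)=G(\bW)-U,\qquad U\ge0,
\end{equation}
for a function $G$ determined by $\Psi$. We suppose that $m\ge1$ and that $\bW$ ranges over a known compact rectangle on which all inputs and outputs are positive. We rescale this rectangle to $[0,1]^m$.

Let $f(u|\bw)$ be the conditional density of $U$. Fix $s\ge1$, $\beta>0$, $\rho>\max(0,2\gamma)$ and $M>0$, and let $J$ be the largest integer smaller than $s$. We make the following assumptions.
\begin{enumerate}
\item[(A1)] The density $f_W$ of $\bW$ lies between $1/M$ and $M$ on $[0,1]^m$.
\item[(A2)] $G$ has continuous second partial derivatives bounded by $M$.
\item[(A3)] $f(u|\bw)\le Me^{-\rho u}$, and there are functions $c_j$ with $|c_j|\le M$ and $c_0\ge1/M$ such that
\[
\Bigl|f(u|\bw)-\sum_{j=0}^Jc_j(\bw)u^j\Bigr|\le Mu^s,\qquad 0\le u\le1 .
\]
\item[(A4)] For each $u\ge0$, the H\"older norm of order $\beta$ of $f(u|\cdot)$ is at most $Me^{-\rho u}$.
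\end{enumerate}
Since $f$ is bounded, the expansion in (A3) holds for all $u\ge0$ with a larger constant. Let $\mathcal P(s,\beta)$ be the class of models that satisfy (A1)--(A4), with $\Psi$ convex under VRS and a convex cone under CRS. Let $\mathcal P_0(s)$ be the subclass in which $U$ is independent of $\bW$, so that (A4) holds for every $\beta$. This is the homogeneity condition behind the bootstrap of Simar and Wilson (1998).

The letters $c$ and $C$ denote positive constants that do not depend on $n$ or on the member of the class. All $O_p$ statements are uniform over the class, and $n$ is taken large. The following lemma will keep our least favorable frontiers convex.

\begin{lemma}\label{lem1}
There are a smooth function $G_0$ and $c>0$ with the following property. If $\xi$ has $C^2$ norm at most $c$ and vanishes outside the $c$-neighborhood of $[0,1]^m$, and $\Delta$ is a constant, then $G_0+\xi+\Delta$ is the function in \eqref{reg} for a convex technology. Under CRS this technology is a cone.
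\end{lemma}

\begin{proof}
Under VRS take $\Psi=\{\Phi\le0,\ \|\by\|\le C_0\}$, where
\[
\Phi(\bx,\by)=\|\by\|^2e^{-2\xi(\bw)}-(x_1\cdots x_p)^{1/(2p)}
\]
and $C_0$ is so large that the second constraint is slack over the design region. For $\xi=0$, which defines $G_0$, the function $\Phi$ is convex. Its Hessian is uniformly positive definite for $\bx$ in a compact subset of the open orthant. The term $\|\by\|^2(e^{-2\xi}-1)$ vanishes unless $\bx$ lies in such a set. It is continuously differentiable, with Hessian $O(c)$ for $0<\|\by\|\le C_0$. So $\Psi$ is convex for small $c$, and $\log\lambda$ has been changed by $\xi$. Multiplying all outputs by $e^\Delta$ adds $\Delta$. Under CRS, apply the same argument on the section $|\bx|=1$ and take the cone that it generates.
\end{proof}

\begin{theorem}\label{th1}
Let $M$ be sufficiently large, and put
\[
\kappa^*=\min\Bigl\{\frac12,\ \frac{3(s+1)}{m+2s+3}\Bigr\}.
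\]
For every $\eta>0$ the following hold.
\begin{enumerate}
\item[(i)] There is an estimator of $\mu$ with error $O_p(n^{-\kappa^*+\eta})$ on $\mathcal P_0(s)$. If $m<4s+3$, there is one with error $O_p(n^{-1/2})$.
\item[(ii)] With the infimum taken over all estimators,
\[
\liminf_{n\to\infty}\ \inf_{\hat\mu}\ \sup_{\mathcal P_0(s)}P\bigl(|\hat\mu-\mu|\ge n^{-\kappa^*-\eta}\bigr)\ge\tfrac12 .
\]
\end{enumerate}
\end{theorem}

Part (i) follows from Theorems \ref{th2} and \ref{th3} below. For part (ii) we shift the frontier and hide the shift by a change in the law of $U$ near zero. We use matched moments and a random regression function, as in the lower bounds for variance estimation of Wang, Brown, Cai and Levine (2008) and Shen, Gao, Witten and Han (2020). Here it is the moments of the error law that are matched, and the frontier has a random level and slope at every scale.

\begin{proof}[Proof of Theorem \ref{th1}\textup{(ii)}]
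If $\kappa^*=1/2$, fix $G=G_0$ and compare the exponential laws for $U$ with rates $\rho$ and $\rho+n^{-(1+\eta)/2}$. So assume $m>4s+3$. We take $\rho=1$; for other values replace $e^{-u}$ by $\rho e^{-\rho u}$ throughout. Let $\bW$ be uniform. Under CRS, draw $|\bX|$ independently from a fixed density.

Choose $\alpha<1$ with $\kappa^*<\alpha(s+1)<\kappa^*+\eta$. Then $\alpha>3/(m+2s+3)>\kappa$. Choose $\tau>0$ with
\begin{equation}\label{tau}
2\tau<\alpha-\kappa,\qquad 3-\alpha(m+2s+3)+(m+1)\tau<0,
\end{equation}
and an integer $N\ge4/\tau$. In this proof we put
\[
a=n^{-\alpha},\quad a_1=an^\tau,\quad \Delta=a^{s+1}/\log n,\quad h=1/\lceil n^{1/(m+2)}\rceil,\quad L=\lceil\log_2n\rceil .
\]

\emph{Step 1: two error laws.}
Take smooth functions $\zeta_0,\dots,\zeta_N$ supported in $[1,2]$ with $\int u^i\zeta_j(u)\,du=I(i=j)$ for $0\le i\le N$. Define
\[
\psi(u)=e^{-u}I(-\Delta\le u<0)-\sum_{j=0}^N\frac{\zeta_j(u/a)}a\int_{-\Delta}^0(v/a)^je^{-v}\,dv .
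\]
Then $\psi$ is supported in $[-\Delta,2a]$, its moments of orders $0,\dots,N$ vanish, and $\int|\psi|\le C\Delta$. The sum over $j$ is uniformly $o(a^s)$. Put $f_0(u)=e^{-u}I(u\ge0)$ and $f_1=f_0+\psi$. Then $f_1$ is a density on $[-\Delta,\infty)$, where it lies between $e^{-u}/2$ and $2e^{-u}$.

Under hypothesis $k\in\{0,1\}$, let $\varepsilon$ have density $f_k$, and put $U=\varepsilon+k\Delta$ and $G=G_0+\xi+k\Delta$. Both laws of $U$ satisfy (A3). The two values of $\mu$ differ by
\[
\int\{\phi(u+\Delta)-\phi(u)\}f_0(u)\,du+\int\phi(u+\Delta)\psi(u)\,du\ \ge\ c\Delta-Ca\Delta\ \ge\ 2n^{-\kappa^*-\eta}.
\]
Under either hypothesis the data amount to the pairs $(\bW_j,z_j)$, where $z_j=\xi(\bW_j)-\varepsilon_j$. By Le Cam's two-point argument, it suffices to find a prior for $\xi$ under which the total variation distance between the two laws of the data tends to zero.

\emph{Step 2: the prior.}
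For $0\le l\le L$, partition the cube into cells $Q$ of side $h_l=2^{-l}h$ with centers $\bw_Q$. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]^m$ and to $0$ outside $(-1,1)^m$. Set
\[
\xi(\bw)=\frac{c_*}L\sum_{l=0}^L\ \sum_{Q\text{ of side }h_l}h_l^2\Bigl(\theta_Q+\vartheta_Q^\top\frac{\bw-\bw_Q}{h_l}\Bigr)\chi\Bigl(\frac{\bw-\bw_Q}{h_l}\Bigr).
\]
All scalar coefficients are independent with density $\varpi(\theta)\propto(1-\theta^2)_+^{N+2}$. For a small constant $c_*$, every realization satisfies $|\xi|\le h^2$, $\|\nabla\xi\|\le h$ and the conditions of Lemma \ref{lem1}.

\emph{Step 3: reduction to one block.}
Color the cells of side $h$ with $2^m$ colors, according to the parities of their indices. Change the error density from $f_0$ to $f_1$ one color at a time. By the triangle inequality it is enough to treat one such change.

For a cell $Q_0$ of the current color, call the concentric open cube of side $2h$ its block. These blocks are disjoint. Condition on the design, and on all coefficients other than those of the cells $Q_0$ and their subcells. The data in different blocks are then independent. The data outside the blocks are independent of them and are not affected by the change. Let $\sfp$ and $\sfp'$ be the joint densities of the $z_j$ in one block before and after the change. Squared Hellinger distance is subadditive over independent components, so it suffices to show, uniformly in the block and in the frozen coefficients, that
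\begin{equation}\label{goal}
E\int\bigl(\sqrt{\sfp'}-\sqrt{\sfp}\,\bigr)^2\,d\mathbf z=o(h^m),
\end{equation}
where $E$ averages over the design.

From now on $i$ and $j$ index points in the block, and $v_j=\xi(\bW_j)-z_j$. Let $f'_j$ be the error density of point $j$ after the change. Telescoping the product of the error densities gives
\[
\sfp'-\sfp=\sum_{i:\bW_i\in Q_0}d_i,\qquad d_i=E_\xi\Bigl[\psi(v_i)\prod_{j\ne i}f_{ij}(v_j)\Bigr],\qquad f_{ij}\in\{f_0,f_j'\}.
\]
Note that $d_i=0$ unless $|z_i|\le2h^2$. We consider only such $i$. Let $K_0$ be the number of points in the block, and let $K$ be the number of these with $z_j\ge-2h^2$. For the remaining points $v_j>2a$, so that $f_0(v_j)=f_1(v_j)=e^{-v_j}$. Put
\[
\bar\sfp=\prod_je^{z_j+h^2}I(z_j\le2h^2),
\]
and write $\Omega$ for any factor of the form $C^{1+K}\exp(CK_0h^2)$. For every realization of $\xi$ we have $\prod_{j\ne i}f_{ij}(v_j)\le\Omega\bar\sfp$.

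\emph{Step 4: a bound for every configuration.}
Let $A=c_*h^2/L$. We claim that
\begin{equation}\label{gen}
|d_i|\le\Omega\,(\Delta/A)\sqrt{\bar\sfp\,\sfp'}+\Omega\,n^{-3}\bar\sfp .
\end{equation}
Fix all coefficients except $\theta=\theta_{Q_0}$. Each $v_j$ is an affine function of $\theta$ with slope in $[0,A]$, and $v_i$ has slope $A$. The values $\theta\in[-1,1]$ with $v_i\in[-\Delta,2a]$ form an interval $\mathcal I$ of length at most $3a/A\le n^{-\tau}$. We may assume that it is nonempty. Let $\theta^*$ be its right endpoint, and put
\[
\Pi^*=\sup_{\theta\in\mathcal I}\prod_{j\ne i}f_{ij}(v_j),\qquad \Pi'(\theta)=\prod_jf_j'(v_j).
\]
The integral over $\theta$ in $d_i$ is at most $C(\Delta/A)\Pi^*\sup_{\mathcal I}\varpi$ in absolute value. If $1-\theta^*<n^{-\tau}$, then $\sup_{\mathcal I}\varpi\le Cn^{-3}$, and we obtain the second term of \eqref{gen}.

Otherwise $(\sup_{\mathcal I}\varpi)^2\le C\int_{\theta^*}^1\varpi$. Raising $\theta$ keeps each $v_j$ in the support of $f_j'$, which contains that of $f_{ij}$. Also $f_1(v_i)\ge c$ for $\theta^*\le\theta\le1$. Therefore $\Pi^*\le\Omega\Pi'(\theta)$ on $[\theta^*,1]$. Together with $\Pi^*\le\Omega\bar\sfp$ this gives
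\[
\bigl(\Pi^*\sup\nolimits_{\mathcal I}\varpi\bigr)^2\le\Omega\,\bar\sfp\int\Pi'(\theta)\varpi(\theta)\,d\theta .
\]
Averaging over the other coefficients and using Jensen's inequality proves \eqref{gen}.

\emph{Step 5: a bound for most configurations.}
Say that $j\ne i$ is tied to $i$ if
\[
|z_j-z_i|\le h\|\bW_j-\bW_i\|+4a .
\]
Let $r\le r'$ be the distances from $\bW_i$ to the nearest and the second nearest tied points. Replace either by $h$ if it exceeds $h$ or is undefined. We claim that
\begin{equation}\label{smooth}
rr'\ge a_1\quad\text{implies}\quad |d_i|\le\Omega\,n^{-3}\bar\sfp .
\end{equation}
Suppose that $\psi(v_i)\ne0$ and that $j$ is not tied to $i$. Since $\|\nabla\xi\|\le h$, we have $v_j<-\Delta$ if $z_j>z_i$, and $v_j>2a$ if $z_j<z_i$. If the first case occurs for some $j$, then $d_i=0$. Otherwise we may replace $f_{ij}(v_j)$ by $e^{-v_j}$ in $d_i$ for all untied $j$.

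Since $\sqrt{a_1}\le r'\le h$, there is a level $l$ with $r'/(4\sqrt m)<h_l\le r'/(2\sqrt m)$. Let $Q\subset Q_0$ be the cell of this level that contains $\bW_i$. Its bump vanishes at distance $r'$ or more from $\bW_i$. If $r=r'$, put $T\equiv1$. If $r<r'$, let $\bW_j$ be the nearest tied point and put
\[
T(\bw)=(\bw-\bW_j)^\top(\bW_i-\bW_j)/(rr').
\]
In both cases $T(\bW_i)=r/r'$. The coefficient vector of $T$ in the basis $1,(\bw-\bw_Q)/h_l$ has norm between $c$ and $C$. Move $(\theta_Q,\vartheta_Q)$ by $x$ times this vector. Then $v_j$ is unchanged for every tied $j$, and every other $v_j$ changes by at most $C|x|h^2$. In particular $v_i$ changes by $x\varsigma$, where
\[
\varsigma=(c_*/L)h_l^2\,r/r'\ge ca_1/L .
\]
Along such a line the integrand of $d_i$ is $\psi(v_i+x\varsigma)\Phi(x)$, where $\Phi$ is the product of the $m+1$ prior densities and the factors with $j\ne i$. The tied factors are constant, the untied ones are exponential in $x$, and $\varpi\in C^{N+1}(\mathbb R)$. Hence $|\Phi^{(N+1)}|\le\Omega\bar\sfp$. By Taylor's formula and the vanishing moments of $\psi$, the integral along the line is at most
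\[
\Omega\bar\sfp\,(\Delta/\varsigma)(a/\varsigma)^{N+1}\le\Omega\,n^{-3}\bar\sfp
\]
in absolute value. Integrating over the bounded set of parallel lines that meet $[-1,1]^{m+1}$, and then over the other coefficients, proves \eqref{smooth}.

\emph{Step 6: the remaining configurations.}
Let $\mathcal E$ be the set of configurations in which some $i$ has $\bW_i\in Q_0$, $|z_i|\le2h^2$ and $rr'<a_1$. At most $K$ of the $d_i$ are nonzero, and $(\sqrt{\sfp'}-\sqrt\sfp)^2\le\min\{|\sfp'-\sfp|,(\sfp'-\sfp)^2/\sfp'\}$. So \eqref{gen} and \eqref{smooth} give
\[
\bigl(\sqrt{\sfp'}-\sqrt{\sfp}\,\bigr)^2\le\Omega\bar\sfp\,\bigl\{(\Delta/A)^2I_{\mathcal E}+n^{-3}\bigr\}.
\]
Up to a constant, the operation $E\int\Omega\bar\sfp\,(\cdot)\,d\mathbf z$ is integration against a product measure on the $n$ observations. Each factor has a bounded density over the block and total mass $1+O(h^{m+2})=1+O(1/n)$. The product thus has bounded mass.

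For $\varrho\ge a/h$, the configurations in which some $i$ as above has a tied point within distance $\varrho$ have mass at most
\[
Cnh^{m+2}\cdot n\varrho^m(h\varrho+a)\le C(\varrho/h)^{m+1}.
\]
In the same way, two distinct tied points within distances $\varrho,\varrho'\ge a/h$ have mass at most $C(\varrho\varrho'/h^2)^{m+1}$. On $\mathcal E$, either $r<a_1/h$, or else $\varrho\le r<2\varrho$ and $r'<a_1/\varrho$ for one of the $O(L)$ values $\varrho=2^ka_1/h\le\sqrt{a_1}$, $k\ge0$. Hence $\mathcal E$ has mass at most $CL(a_1/h^2)^{m+1}$. The left side of \eqref{goal}, divided by $h^m$, is therefore at most
\[
CL^3h^{-3(m+2)}\Delta^2a_1^{m+1}+o(1)\le CL^3n^{3-\alpha(m+2s+3)+(m+1)\tau}+o(1).
\]
This tends to zero by \eqref{tau}.
\end{proof}

\begin{remark}
The lower bound also holds on the larger class $\mathcal P(s,\beta)$, for every $\beta$. The proof shows that it is not helped by knowing the design density, or by assuming that the density of $U$ has smoothness $s$ on the whole half-line. For $m>4s+3$, no confidence interval of length $O_p(n^{-1/2})$ can have uniform asymptotic coverage above $1/2$.
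\end{remark}

\section{Asymptotic distribution}\label{sec3}

Both of our estimators start from a pilot envelope. We compute it from $n_0=\lfloor n/\log n\rfloor$ observations and call the other $n_1=n-n_0$ observations the main sample. From now on put
\[
h=1/\lceil(n/\log^3n)^{1/(m+2)}\rceil ,
\]
so that $h^2$ equals $n^{-\kappa}$ up to a power of $\log n$. On each cell of side $h$, let $\tilde G$ be an affine function that lies above the pilot points $(\bW_i,Z_i)$ of the cell and is lowest at its center. Put $\tilde G=0$ if there is no minimizer. This is the local linear envelope of Hall, Park and Stern (1998) and Hall and Van Keilegom (2009). Its uniform rate is known [Selk, Tillier and Marigliano (2022)]. We include a proof because we also need the gradient.

\begin{lemma}\label{lem2}
Assume \textup{(A1)--(A3)} and put $D=G-\tilde G$. With probability tending to one, $|D|\le Ch^2$ and $\|\nabla D\|\le Ch$ on every cell.
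\end{lemma}

\begin{proof}
We have $n_0h^{m+2}\ge c\log^2n$. So with probability tending to one, each corner subcube of side $h/4$ of each cell contains a pilot point with $U_i\le h^2$. Let $G_Q$ be the tangent plane of $G$ at the center $\bw_Q$ of a cell, raised so that $0\le G_Q-G\le Ch^2$ on the cell. It is feasible, so we need only consider feasible functions $G_Q+v_0+\mathbf v^\top(\bw-\bw_Q)$ with $v_0\le0$. The point in the corner opposite to the signs of $\mathbf v$ forces $v_0-(h/4)\sum_j|v_j|\ge-Ch^2$. Hence a minimizer exists, and it has $|v_0|\le Ch^2$ and $\|\mathbf v\|\le Ch$.
\end{proof}

We condition on a pilot sample for which these bounds hold. For the main sample, the estimated log-scores are
\[
R_i=\tilde G(\bW_i)-Z_i=U_i-D_i,\qquad D_i=D(\bW_i).
\]
Let $\bar\mu=n_1^{-1}\sum_i\phi(U_i)$, which is the estimator one would use if $\Psi$ were known, and let $\sigma^2=\operatorname{Var}\phi(U)$. By (A3), $\sigma^2$ is bounded away from zero and $\phi(U)$ has a bounded moment of some order above two. Thus $\sqrt n(\bar\mu-\mu)/\sigma\to N(0,1)$ in distribution, uniformly over the class.

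For a bandwidth $t$ with $h^2\le t\to0$ and a positive integer $k$, put
\[
\omega_k=k/t,\qquad V_k=\omega_ke^{-\omega_kR},\qquad F(\omega|\bw)=\omega\int_0^\infty e^{-\omega u}f(u|\bw)\,du .
\]
For bounded $k$, (A3) gives $|V_k|\le C/t$, $E(V_k^2|\bW)\le C/t$ and
\begin{equation}\label{fact}
E(V_k|\bW)=F(\omega_k|\bW)\,e^{kD(\bW)/t},\qquad F(\omega_k|\bw)=\sum_{j=0}^Jj!\,c_j(\bw)\,t^jk^{-j}+O(t^s).
\end{equation}
This is the factorization described in the Introduction.

\subsection{The case where $U$ may depend on $\bW$}\label{sec31}

Put $g(\bw)=E(e^{\gamma U}|\bW=\bw)$ and $\phi^*(d)=\sum_{i\ge1}(-\gamma)^{i-1}d^i/i!$, so that $1-\gamma\phi^*(d)=e^{-\gamma d}$. We have $\phi(U)-\phi(R)=e^{\gamma U}\phi^*(D)$. The bias to be estimated is therefore
\[
B=\mu-E\phi(R)=E\{g(\bW)\phi^*(D)\}.
\]

Fix an integer $N$. A vector $v=(v_k)$, $1\le k\le2J+N+1$, has a unique representation $v_k=\sum_{i=-2J}^N[v]_i\,k^i$. Define the linear functionals
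\[
\mathcal B(v)=\sum_{i=1}^N(-\gamma)^{i-1}t^i[v]_i,\qquad \mathcal L_0(v)=[v]_0-\gamma\mathcal B(v),\qquad \mathcal L_i(v)=[v]_{-i}\quad(1\le i\le J).
\]
The norm of $\mathcal B$ is $O(t)$. For $0\le j\le J$, let $V^{(j)}$ be the vector with entries $k^{-j}V_k$.

Partition the cube into cells $Q$ of side $b$. On a given cell, let $T_l$ be the monomials in $(\bW-\bw_Q)/b$ of degree less than $\beta$, multiplied by $I(\bW\in Q)$. Define a square matrix and two vectors by
\begin{align*}
(\bA_Q)_{(l,i),(l',j)}&=b^{-m}E\{T_lT_{l'}\mathcal L_i(V^{(j)})\},\\
(\bb_Q)_{(l,i)}&=b^{-m}E(T_le^{\gamma R})\,I(i=0),\\
(\bc_Q)_{(l',j)}&=b^{-m}E\{T_{l'}\mathcal B(V^{(j)})\},\qquad 0\le i,j\le J .
\end{align*}
These are expectations of observable quantities. We suppose that, for some $0<\tau<1$,
\begin{equation}\label{band}
h^2n^\tau\le t\le n^{-\tau},\qquad ntb^m\ge n^\tau,\qquad N\ge s/\tau .
\end{equation}

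\begin{lemma}\label{lem3}
Under \textup{(A1)--(A4)} and \eqref{band}, we have $\|\bA_Q\|+\|\bA_Q^{-1}\|+\|\bb_Q\|\le C$, $\|\bc_Q\|\le Ct$ and
\[
b^m\sum_Q\bc_Q^\top\bA_Q^{-1}\bb_Q=B+O(t^{s+1}+h^2b^\beta).
\]
\end{lemma}

\begin{proof}
By \eqref{fact}, $E(V^{(j)}_k|\bW)=c_0(\bW)k^{-j}+o(1)$. So $\bA_Q$ differs by $o(1)$ from a block diagonal matrix with blocks $b^{-m}E\{c_0(\bW)T_lT_{l'}\}$. The eigenvalues of these blocks lie in $[c,C]$ by (A1) and (A3). The bound for $\bb_Q$ follows from (A3).

The vector with entries $k^{-j}F(\omega_k|\bw)$ is within $O(t^s)$ of the span of $k^{-2J},\dots,k^0$, which $\mathcal B$ annihilates. Also $e^{kD/t}=1+O(h^2/t)$. Hence
\begin{equation}\label{cb}
|E\{\mathcal B(V^{(j)})|\bW\}|+\|\bc_Q\|\le C(h^2+t^{s+1})\le Ct .
\end{equation}

Let $g_j(\bw)$, $0\le j\le J$, be the coefficient $[\,\cdot\,]_{-j}$ of the vector with entries $g(\bw)/F(\omega_k|\bw)$. By (A4), $g$ and $F(\omega_k|\cdot)$ have bounded H\"older norms of order $\beta$, and $F\ge c$. So the $g_j$ have bounded H\"older norms as well. Expanding the reciprocal of the second expression in \eqref{fact} in powers of $t/k$ gives
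\[
g(\bw)/F(\omega_k|\bw)=\sum_{j=0}^Jg_j(\bw)k^{-j}+O(t^s).
\]
Since $(h^2/t)^N\le t^s$, it follows that
\begin{equation}\label{key}
\sum_{j=0}^Jg_j(\bW)E(V_k^{(j)}|\bW)=g(\bW)\sum_{i=0}^N\frac{(D/t)^i}{i!}\,k^i+O(t^s).
\end{equation}
Applied to \eqref{key}, $\mathcal B$ gives $g\,\phi^*(D)+O(t^{s+1})$. The functional $\mathcal L_0$ gives $ge^{-\gamma D}+O(t^s)$, which is $E(e^{\gamma R}|\bW)+O(t^s)$. The other $\mathcal L_i$ give $O(t^s)$.

By Taylor's formula there is a vector $\mathbf g=(\mathbf g_{l,j})$ such that $g_j=\sum_l\mathbf g_{l,j}T_l+O(b^\beta)$ on $Q$. With \eqref{cb} we obtain
\begin{align*}
\bA_Q\mathbf g&=\bb_Q+O(t^s+b^\beta),\\
\bc_Q^\top\mathbf g&=b^{-m}E\{I(\bW\in Q)\,g\,\phi^*(D)\}+O(t^{s+1}+h^2b^\beta).
\end{align*}
The first line and \eqref{cb} show that $\bc_Q^\top(\bA_Q^{-1}\bb_Q-\mathbf g)=O(t^{s+1}+h^2b^\beta)$. Summing over $Q$ completes the proof.
\end{proof}

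A cell may contain only about $n^\tau$ points near the frontier, so inverting an estimate of $\bA_Q$ would leave too large a bias. We use a Neumann series with independent factors instead. This device is familiar from higher-order influence functions [Robins, Li, Tchetgen and van der Vaart (2008)]. Take an integer $L\ge3/\tau$ and split the main sample into $L+3$ parts of nearly equal size. Compute sample versions $\hat\bA_{Q,0},\dots,\hat\bA_{Q,L}$, $\hat\bb_Q$ and $\hat\bc_Q$, each from its own part. Let $\mathbf S_Q=\hat\bA_{Q,0}^{-1}$, or zero if the inverse does not exist. Define
\begin{equation}\label{est1}
\hat B_Q=b^m\hat\bc_Q^\top\sum_{j=0}^L\Bigl\{\prod_{i=1}^j(\mathbf I-\mathbf S_Q\hat\bA_{Q,i})\Bigr\}\mathbf S_Q\hat\bb_Q,\qquad
\hat\mu=\frac1{n_1}\sum_i\phi(R_i)+\sum_Q\hat B_Q .
\end{equation}

\begin{theorem}\label{th2}
Under \textup{(A1)--(A4)} and \eqref{band},
\[
\hat\mu-\bar\mu=O_p\bigl(t^{s+1}+h^2b^\beta+(t/n)^{1/2}\bigr).
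\]
If $m<4s+2$ and $\beta\ge(m-2)/2$, the bandwidths can be chosen so that this is $O_p(n^{-1/2-c})$ for some $c>0$. Then $\sqrt n(\hat\mu-\mu)/\sigma\to N(0,1)$ in distribution, uniformly on $\mathcal P(s,\beta)$.
\end{theorem}

\begin{proof}
Each entry of $\hat\bA_{Q,i}$ is an average of independent variables whose absolute values and second moments are at most $C/(tb^m)$. For $\hat\bb_Q$ and $\hat\bc_Q/t$ the second moments obey the same bound. By Bernstein's inequality and \eqref{band}, $\max_Q\|\hat\bA_{Q,0}-\bA_Q\|\le n^{-\tau/3}$ with probability tending to one. Condition on a first part for which this holds. Then $\|\mathbf S_Q\|\le C$ and
\[
E\hat B_Q=b^m\bc_Q^\top\{\mathbf I-(\mathbf I-\mathbf S_Q\bA_Q)^{L+1}\}\bA_Q^{-1}\bb_Q=b^m\{\bc_Q^\top\bA_Q^{-1}\bb_Q+O(1/n)\}.
\]

By the Efron--Stein inequality, the variance of $\sum_Q\hat B_Q$ is at most the sum, over the other $L+2$ parts, of its expected variance given all parts but that one. Consider the part that yields $\hat\bA_{Q,i}$. As a function of this part, $\sum_Q\hat B_Q$ is a constant plus $b^m\sum_Q\mathbf u_Q^\top\hat\bA_{Q,i}\mathbf v_Q$. Here $E\|\mathbf u_Q\|^2\|\mathbf v_Q\|^2\le Ct^2$, because $\hat\bc_Q/t$, $\hat\bb_Q$ and the $\hat\bA_{Q,i'}$ are independent and have bounded second moments. Each observation enters only one cell. The expected conditional variance is therefore at most
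\[
\frac Cn\,b^{2m}\sum_Q\frac{t^2}{tb^m}=\frac{Ct}n .
\]
The same calculation applies to the parts that yield $\hat\bb_Q$ and $\hat\bc_Q$. Also $n_1^{-1}\sum_i\{\phi(U_i)-\phi(R_i)\}=B+O_p(h^2n^{-1/2})$. With Lemma \ref{lem3}, this proves the first assertion.

For the second, take $t=n^{-\alpha_1}$ and $1/b=2\lceil n^{\alpha_2}\rceil$, where
\[
\frac1{2(s+1)}<\alpha_1<\frac2{m+2},\qquad \frac1{m+2}<\alpha_2<\frac{1-\alpha_1}m .
\]
Such exponents exist when $m<4s+2$, and \eqref{band} holds for small $\tau$ and large $N$. The terms $t^{s+1}$ and $(t/n)^{1/2}$ are $O(n^{-1/2-c})$. So is $h^2b^\beta$, because $\kappa+\beta\alpha_2>(2+\beta)/(m+2)\ge1/2$.
\end{proof}

\begin{remark}
The proof uses the pilot only through the bound $|D|\le Ch^2$. Any frontier estimator with a uniform polynomial rate may be used, with that rate in place of $h^2$. It will give root-$n$ inference once $s$ and $\beta$ are large enough. We use a local envelope because the global hull is not uniformly accurate up to the edge of the design region.
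\end{remark}

\subsection{The case where $U$ is independent of $\bW$}\label{sec32}

For $m\le4s$ Theorem \ref{th2} already gives the rate $\sqrt n$, so assume $m>4s$. The bias $t^{s+1}$ arose because single scores do not resolve the density of $U$ below the scale $h^2$. Two firms with nearly the same $\bW$ have nearly the same $D$, and so pairs of scores resolve it more finely. Close pairs are used in variance estimation by Shen, Gao, Witten and Han (2020); see also the two-scale method of Dobriban, Mukherjee, Robins and Wang (2026). In our problem the pairs reveal the modulus of $F$ on a vertical line. We recover $F$ from this modulus by Poisson's formula, as in the gain--phase relation of Bode (1945).

Write $F(\omega)$ for $F(\omega|\bw)$. For a small $\tau\in(0,\kappa)$ and an integer $N\ge1/\tau$, put
\[
a=n^{-3/(m+2s+3)},\qquad t=h^2n^\tau,\qquad \ell=h/\lceil t/a\rceil,\qquad \omega(\nu)=1/t+\mathrm i\nu .
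\]
Since $m>4s$, we have $a/t\le n^{-\tau}$. Since $\kappa(s+1)\ge4/(m+2)>3/(m+2s+3)$, we have $t^{s+1}/a\to0$ for small $\tau$.

For $2\le k\le N+2$, let $P_k(\nu)=\omega_{k-1}/\{\pi(\omega_{k-1}^2+\nu^2)\}$ be the Poisson kernel. We truncate it as follows. Let $\chi$ now be a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\zeta_j$, $|j|\le N$, be smooth even functions supported in $1\le|\nu|\le2$, with $\int\nu^{2i}\zeta_j(\nu)\,d\nu=I(i=j)$ for $|i|\le N$. Put
\[
K_k(\nu)=P_k(\nu)\chi(a\nu)+a\sum_{|j|\le N}\zeta_j(a\nu)\int P_k(x)\{I(j\le0)-\chi(ax)\}(ax)^{2j}\,dx .
\]
The integrals here are $O(a/t)$. Thus $K_k$ is even, is supported in $|\nu|\le2/a$, and satisfies $|K_k(\nu)|\le C/(t|\omega(\nu)|^2)$. The difference $E_k=K_k-P_k$ vanishes for $|\nu|\le1/a$, and $|E_k^{(j)}(\nu)|\le C_jt^{-1}|\nu|^{-2-j}$ for all $j\ge0$. By construction,
\begin{equation}\label{mom}
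\int K_k(\nu)\nu^{2j}d\nu=0\quad(1\le j\le N),\qquad \int E_k(\nu)\nu^{-2j}d\nu=0\quad(0\le j\le N).
\end{equation}
In particular, $\int K_k=1$ and $\int|K_k|\le C$.

\begin{lemma}\label{lem4}
Under \textup{(A3)}, we have $c\le|F(\omega(\nu))|\le C$ for $|\nu|\le2/a$, and
\[
\int K_k(\nu)\log|F(\omega(\nu))|\,d\nu=\log F(\omega_k)+O(a^{s+1}/t+t^{2s}+1/n).
\]
\end{lemma}

\begin{proof}
Put $F_0(\omega)=\sum_{j\le J}j!\,c_j\omega^{-j}$ and $r(u)=f(u)-\sum_{j\le J}c_ju^j$, so that $|r(u)|\le Cu^s$. For $|\omega|\ge C$, $\log F_0$ is bounded and analytic, and $1/F_0=\sum_{j\ge0}d_j\omega^{-j}$ with $|d_j|\le C^{j+1}$. Hence, for $\operatorname{Re}\omega\ge1/t$,
\[
\varphi(\omega)\equiv\frac{F(\omega)}{F_0(\omega)}-1=\omega\int_0^\infty e^{-\omega u}r_1(u)\,du,\qquad r_1=d_0r+r*\sum_{j\ge1}\frac{d_ju^{j-1}}{(j-1)!},
\]
and $|r_1(u)|\le Cu^se^{Cu}$. It follows that $|\varphi(\omega)|\le C|\omega|t^{s+1}$. This tends to zero uniformly for $\omega=\omega(\nu)$ with $|\nu|\le2/a$, which gives the first assertion. It also gives
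\[
\log|F|=\operatorname{Re}\log F_0+\operatorname{Re}\varphi+O(|\varphi|^2)
\]
at these points and at $\omega_k$. We treat the three terms in reverse order.

We have $|\varphi(\omega_k)|^2\le Ct^{2s}$. By Plancherel's identity,
\[
\int|K_k|\,|\varphi(\omega(\nu))|^2d\nu\le\frac Ct\int_0^\infty e^{-2u/t}r_1(u)^2\,du\le Ct^{2s}.
\]

The function $P_k(\nu)\omega(\nu)$ is square integrable, and its Fourier transform at $u>0$ is $\omega_ke^{-\omega_{k-1}u}$. Parseval's identity gives $\int P_k(\nu)\varphi(\omega(\nu))\,d\nu=\varphi(\omega_k)$. Let $e_k$ be the Fourier transform of $E_k(\nu)\omega(\nu)$. The bounds on the derivatives of $E_k$ give $\int|e_k(u)|^2(u/a)^{2j}du\le C_ja/t^2$ for each $j\ge0$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\int E_k(\nu)\varphi(\omega(\nu))\,d\nu\Bigr|\le C\int_0^\infty|e_k(u)|u^s\,du\le Ca^{s+1}/t .
\]

Finally, Poisson's formula gives $\int P_k(\nu)\log F_0(\omega(\nu))\,d\nu=\log F_0(\omega_k)$. The function $\log F_0(\omega(\nu))$ is bounded and analytic for complex $|\nu|>2/t$. For $|\nu|\ge1/a$ it therefore equals a polynomial of degree $2N$ in $1/\nu$, up to $O((a/t)^{2N})=O(1/n)$. By \eqref{mom} and evenness, $E_k$ annihilates this polynomial. Since $\int|E_k|\le C$, the lemma follows.
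\end{proof}

Subdivide the pilot cells into cubes of side $\ell$, and let $I_{ij}$ indicate that $\bW_i$ and $\bW_j$ lie in the same cube. Let $\bar V_k$ be the sample mean of $V_k$, and write $\log_nx=\log\max(x,1/n)$. Define
\begin{align*}
\hat S(\nu)&=\frac{\ell^{-m}}{n_1(n_1-1)}\sum_{i\ne j}I_{ij}\,e^{-(R_i+R_j)/t}\cos\{\nu(R_i-R_j)\},\\
\hat\Gamma_k&=\log_n\bar V_k-\frac12\int K_k(\nu)\log_n\{|\omega(\nu)|^2\hat S(\nu)\}\,d\nu .
\end{align*}
Let $\hat\Lambda$ be the polynomial of degree at most $N$ with $\hat\Lambda(\omega_k)=\hat\Gamma_k$ for $2\le k\le N+2$. Our second estimator is
\begin{equation}\label{est2}
\check\mu=\frac1{n_1}\sum_i\phi(R_i+\hat\delta),\qquad \hat\delta=\int_0^1\hat\Lambda'(-\gamma u)\,du .
\end{equation}

\begin{theorem}\label{th3}
Let $m>4s$ and $\eta>0$. If $\tau$ is small enough, then on $\mathcal P_0(s)$
\[
\check\mu-\bar\mu=O_p\bigl(n^{-3(s+1)/(m+2s+3)+\eta}\bigr).
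\]
In particular, if $m<4s+3$ and $\tau$ is small enough, then $\sqrt n(\check\mu-\mu)/\sigma\to N(0,1)$ in distribution, uniformly on $\mathcal P_0(s)$.
\end{theorem}

\begin{proof}
Put $\Lambda(\omega)=\log Ee^{\omega D}$. By independence of $U$ and $\bW$, we have $\log EV_k=\log F(\omega_k)+\Lambda(\omega_k)$ and
\[
S(\nu)\equiv E\hat S(\nu)=\frac{|F(\omega(\nu))|^2}{|\omega(\nu)|^2}H(\nu),\qquad
H(\nu)=\ell^{-m}E\bigl[I_{12}e^{(D_1+D_2)/t}\cos\{\nu(D_1-D_2)\}\bigr].
\]
By (A1), $c\le H(0)\le C$. By Lemma \ref{lem2}, $|D_1-D_2|\le C\ell h\le Can^{-\tau}$ when $I_{12}=1$. Thus $\log\{H(\nu)/H(0)\}$ is even, bounded and analytic for complex $|\nu|\le cn^\tau/a$. Its Taylor expansion and \eqref{mom} give $\int K_k\log H=\log H(0)+O(1/n)$. Let $\Gamma_k$ be defined as $\hat\Gamma_k$, with $EV_k$ and $S$ in place of $\bar V_k$ and $\hat S$. By Lemma \ref{lem4}, $c\le|\omega(\nu)|^2S(\nu)\le C$ on the support of $K_k$, and
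\begin{equation}\label{bias}
t\,\bigl|\Gamma_k-\Lambda(\omega_k)+\tfrac12\log H(0)\bigr|\le C(a^{s+1}+t^{2s+1}+1/n).
\end{equation}

We turn to $\hat\Gamma_k-\Gamma_k$. Since $\operatorname{Var}\bar V_k\le C/(nt)$, we have $t(\log_n\bar V_k-\log EV_k)=O_p((t/n)^{1/2})$. Put $\Xi=\hat S/S-1$. Considering the cases $\Xi\ge-1/2$ and $\Xi<-1/2$ separately, we get
\[
\bigl|\log_n(|\omega|^2\hat S)-\log(|\omega|^2S)-\Xi\bigr|\le C\,\Xi^2\log n .
\]
We bound the quadratic and the linear term by Hoeffding's variance formula. It shows that a $U$-statistic with symmetric kernel $\Upsilon$ has variance at most
\[
Cn^{-2}E\Upsilon^2+Cn^{-1}E\{E(\Upsilon|\bW_1,R_1)^2\}.
\]
Put $v=t/(an^2\ell^m)$.

For the kernel of $\hat S(\nu)$ we have $E\Upsilon^2\le C\ell^{-m}t^2$. Also, for $|\nu|\le2/a$,
\begin{equation}\label{one}
\bigl|E(e^{-\omega(\nu)R_2}|\bW_2)\bigr|\le C/|\omega(\nu)| .
\end{equation}
Hence $|E(\Upsilon|\bW_1,R_1)|\le Ce^{-R_1/t}/|\omega|$, and $E\Xi^2\le C\{|\omega|^4t^2/(n^2\ell^m)+|\omega|^2t/n\}$. It follows that
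\begin{equation}\label{quad}
t\int|K_k|\,E\Xi^2\,d\nu\le C\{tv/a^2+t/(an)\}.
\end{equation}

The linear term $t\int K_k\Xi$ is a centered $U$-statistic with kernel
\[
\Upsilon=\ell^{-m}I_{12}e^{-(R_1+R_2)/t}\Phi(R_1-R_2),\qquad \Phi(x)=\int\frac{tK_k(\nu)}{S(\nu)}e^{\mathrm i\nu x}d\nu .
\]
The function $tK_k/S$ is even, bounded and supported in $|\nu|\le2/a$. So $\int\Phi^2\le C/a$. The conditional density of $R$ given $\bW$ is bounded, and $e^{-R/t}\le C$. Therefore $E\Upsilon^2\le C\ell^{-m}t/a$. By \eqref{one} and Plancherel's identity,
\[
\int\bigl[E\{e^{-R_2/t}\Phi(x-R_2)|\bW_2\}\bigr]^2dx\le C\int|\omega(\nu)|^{-2}d\nu\le Ct .
\]
Averaging over $\bW_2$ in the cube of $\bW_1$ and using Jensen's inequality gives $E\{E(\Upsilon|\bW_1,R_1)^2\}\le Ct$. The linear term thus has variance at most $C(v+t/n)$.

Combining this with \eqref{bias} and \eqref{quad}, we obtain $t\{\hat\Gamma_k-\Lambda(\omega_k)+\frac12\log H(0)\}=O_p(\epsilon_n)$, where
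\[
\epsilon_n=a^{s+1}+t^{2s+1}+v^{1/2}+(t/n)^{1/2}+\{tv/a^2+t/(an)\}\log n .
\]
We now show that $\epsilon_n\le a^{s+1}n^{C_1\tau}$, where $C_1$ depends only on $m$ and $s$. Write $\lesssim$ for an inequality that holds up to such a factor $n^{C_1\tau}$. Since $\ell\asymp an^{-\tau}/h$,
\[
v\lesssim h^{m+2}a^{-m-1}n^{-2}\lesssim a^{-m-1}n^{-3}=a^{2s+2}.
\]
Since $s\ge1$, we have $tv/a^2\lesssim a^{2s}\le a^{s+1}$. We also have $2(2s+1)\ge3(s+1)$, so $t^{2s+1}\lesssim a^{s+1}$. Next, $t/n\lesssim n^{-(m+4)/(m+2)}\le a^{2s+2}$, because
\[
(m+4)(m+2s+3)-6(s+1)(m+2)=(m+1)(m-4s)>0 .
\]
This also gives $t/(an)\lesssim a^{2s+1}$, and the bound for $\epsilon_n$ follows.

The function $\Lambda$ is bounded and analytic for $|\omega|\le c/h^2$. Let $\Lambda_N$ be its Taylor polynomial of degree $N$. Then $\Lambda-\Lambda_N=O(1/n)$ at the nodes $\omega_k$, and $\Lambda'-\Lambda_N'=O(1/n)$ on bounded sets. The function $\hat\Lambda-\Lambda_N+\frac12\log H(0)$ is a polynomial of degree at most $N$ in $t\omega$, and it is $O_p(\epsilon_n/t)$ at $t\omega=2,\dots,N+2$. Its derivative in $\omega$ is therefore $O_p(\epsilon_n)$ on bounded sets. Hence
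\[
\hat\delta-\delta=O_p(\epsilon_n),\qquad\text{where }\ \delta=\int_0^1\Lambda'(-\gamma u)\,du .
\]
Now $e^{-\gamma\delta}=Ee^{-\gamma D}$, and $\delta=ED$ if $\gamma=0$. By independence, $E\phi(R+\delta)=\mu$. Since $|\delta|\le Ch^2$, the centered variables $\phi(R_i+\delta)-\phi(U_i)$ have variance $O(h^4)$. We conclude that $\check\mu-\bar\mu=O_p(\epsilon_n+h^2n^{-1/2})=O_p(\epsilon_n)$. The last assertion holds because $3(s+1)/(m+2s+3)>1/2$ exactly when $m<4s+3$.
\end{proof}

\begin{remark}
Under VRS the root-$n$ theorem of Kneip, Simar and Wilson (2015) covers $p+q\le4$. With a Lipschitz density, $s=\beta=1$, Theorem \ref{th2} covers $p+q\le5$. In the homogeneous model we cover $p+q\le7$ for $s=1$ and $p+q\le11$ for $s=2$. The exponential, half-normal and truncated normal laws satisfy (A3) for every $s$ and a suitable $\rho$. For them we cover all $p$ and $q$, provided $\rho>2\gamma$, and the form of the law need not be known. Under CRS each of these limits increases by one.
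\end{remark}

\section{Confidence intervals and a test of returns-to-scale}\label{sec4}

Let $\hat\sigma^2$ be the sample variance of the $\phi(R_i)$. Since $|\phi(R_i)-\phi(U_i)|\le Ch^2e^{\gamma U_i}$, it is consistent for $\sigma^2$, uniformly over the class. Let $z_{1-\alpha/2}$ be the standard normal quantile. In the root-$n$ case of Theorem \ref{th2}, the interval
\[
\bigl[\hat\mu-z_{1-\alpha/2}\,\hat\sigma/\sqrt n,\ \ \hat\mu+z_{1-\alpha/2}\,\hat\sigma/\sqrt n\bigr]
\]
has coverage tending uniformly to $1-\alpha$. The same holds for $\check\mu$ in the root-$n$ case of Theorem \ref{th3}. To first order, this is the interval one would report if the true scores were observed.

Park, Jeong and Simar (2010) close with the problem of testing CRS. The test of Kneip, Simar and Wilson (2016) compares mean scores in two subsamples and inherits the rates described in the Introduction. The correction in \eqref{est1} leads to a test with a faster rate.

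Use the VRS coordinates $\bw=(w_1,\bw')$, where $w_1$ measures the scale, and suppose that the convex set $\Psi$ contains the origin. Then $\lambda(\theta\bx,\by)\ge\theta\lambda(\bx,\by)$ for $0<\theta\le1$, so $G$ is nonincreasing in $w_1$. Consequently
\[
\Theta\equiv\int_{[0,1]^m}\operatorname{sign}(\tfrac12-w_1)G(\bw)\,d\bw=\min_{G'}\int_{[0,1]^m}|G(\bw)-G'(\bw')|\,d\bw ,
\]
with the minimum attained at $G'=G(\frac12,\cdot)$. Thus $\Theta$ is the $L^1$ distance from $G$ to the frontiers that do not depend on scale. It is zero exactly when CRS holds over the design region.

Compute $\hat B_Q$ as in \eqref{est1} with $\gamma=0$, but replace $\hat\bb_Q$ by the known vector with entries $b^{-m}I(i=0)\int T_l\,d\bw$. With $1/b$ even, put
\[
\hat\Theta=\sum_Q\operatorname{sign}(\tfrac12-w_{Q,1})\Bigl(\int_Q\tilde G(\bw)\,d\bw+\hat B_Q\Bigr).
\]

\begin{theorem}\label{th4}
Assume \textup{(A1)--(A4)} with $m=p+q-1<4s+2$ and $\beta\ge(m-2)/2$. Assume also that $\mathbf 0\in\Psi$ and that $f_W$ has H\"older norm of order $\beta$ at most $M$. Choose the bandwidths as in the proof of Theorem \ref{th2}. Then, for some $c>0$, the test that rejects when $\hat\Theta>n^{-1/2-c}$ has size tending to zero under CRS, and power tending to one uniformly over $\Theta\ge2n^{-1/2-c}$.
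\end{theorem}

\begin{proof}
Put $g=1/f_W$, which has bounded H\"older norm of order $\beta$. The new vector $\bb_Q$ has entries $b^{-m}I(i=0)E\{T_lg(\bW)\}$. For $\gamma=0$ these are the only properties of $g$ and $\bb_Q$ used in Lemma \ref{lem3}. Its proof therefore gives, for each cell,
\[
b^m\bc_Q^\top\bA_Q^{-1}\bb_Q=\int_QD(\bw)\,d\bw+O\{b^m(t^{s+1}+h^2b^\beta)\}.
\]
The bounds for the mean and the variance in the proof of Theorem \ref{th2} are not affected by the signs. Hence $\hat\Theta-\Theta=O_p(n^{-1/2-2c})$ for some $c>0$, and both assertions follow.
\end{proof}

\section{Discussion}\label{sec5}

The number of inputs and outputs limits how well one can score a single firm. It need not limit inference on mean efficiency. In the homogeneous model each further derivative of the density of inefficiency at the frontier allows four more variables at the rate $\sqrt n$, and Theorem \ref{th1} shows that this cannot be improved.

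Some cases are not settled. Theorem \ref{th1} determines the exponent of the rate but not logarithmic factors, and it leaves open whether $\sqrt n$ is attained at $m=4s+3$. When $U$ depends on $\bW$, the range $4s+2\le m\le4s+3$ is open, and we have not shown that the condition on $\beta$ is necessary. Our assumptions are not nested with those of Kneip, Simar and Wilson (2015). We need fewer derivatives of the frontier and no strict convexity, but we take the design region to be a known rectangle. The test in Theorem \ref{th4} is directed at decreasing returns, and we do not claim that its separation rate is optimal.

The results are asymptotic, and we have not studied the estimators numerically. Their tuning depends on $s$ and $\beta$, and the interpolation steps have large constants when $N$ is large. A data-driven and numerically stable version would be needed for routine use.

\end{document}
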